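\documentclass[11pt]{article}
\usepackage[text={6in,9.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{topsep=3pt,itemsep=0pt}
\usepackage{algorithm,algpseudocode}
\algtext*{EndWhile}\algtext*{EndIf}\algtext*{EndFor}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\cost}{\mathsf{cost}}
\newcommand{\cc}{\mathsf{cc}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\home}{\mathsf{home}}
\newcommand{\room}{\mathsf{room}}
\newcommand{\capa}{\mathsf{cap}}
\newcommand{\recent}{\mathsf{recent}}
\newcommand{\fut}{\mathsf{future}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Recourse Overcomes Hard Capacities:\\ Online Capacitated Facility Location at the Offline Ratio}
\author{Claude}
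\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study metric facility location with hard capacities when clients arrive online and may be reassigned a small number of times. Opening costs and capacities are arbitrary, and no capacity may ever be exceeded. We show that any offline $\rho$-approximation algorithm can be turned into a $(1+\epsilon)\rho$-competitive online algorithm with polylogarithmic expected amortized recourse. The ratio holds with certainty at all times, and the recourse bound holds against an oblivious adversary. This gives ratio $5+\epsilon$ in polynomial time and ratio $1+\epsilon$ with unbounded computation. The reduction also covers universal facility location, where each facility has an arbitrary nondecreasing cost as a function of its load.

We then treat capacitated $k$-median. With $(1+\epsilon)k$ facilities and no capacity violation, we maintain a constant approximation in polynomial time, and a $(1+\epsilon)$-approximation with unbounded computation. The recourse is polylogarithmic in the size and diameter of the instance. These results answer, in the online model, a question of Guo, Kulkarni, Li and Xian on extending low-recourse algorithms to capacitated problems.
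\end{abstract}

\section{Introduction}

An instance of \emph{capacitated facility location} consists of a set $F$ of $m$ facilities and a set $C$ of clients in a metric $d$. Facility $i$ has an opening cost $f_i$ and a capacity $U_i$. We must assign every client to a facility so that $i$ receives at most $U_i$ clients. We pay the opening costs of the facilities used, plus the distance from each client to its facility. The capacities are \emph{hard}: they cannot be exceeded, and a facility cannot be opened twice. In the more general \emph{universal facility location} problem \cite{MP03}, facility $i$ costs $g_i(x)$ when it serves $x$ clients, for an arbitrary nondecreasing function $g_i$. The first constant approximation for non-uniform hard capacities is due to P\'al, Tardos and Wexler \cite{PTW01}. Bansal, Garg and Gupta gave $(5+\epsilon)$-approximations for both problems \cite{BGG12,BGG18}.

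In the online model, introduced for facility location by Meyerson \cite{Mey01}, clients arrive one at a time. If decisions are final, the competitive ratio is $\Omega(\log n/\log\log n)$ for $n$ clients even without capacities \cite{Fot08}. One therefore lets the algorithm reassign clients, and calls the number of reassignments its \emph{recourse}. A facility opens or closes only when a client joins or leaves it, so this number also controls the changes to the set of open facilities.

Without capacities, recourse is known to help a great deal. Guo, Kulkarni, Li and Xian \cite{GKLX20} obtained ratio $1+\sqrt2+\epsilon$ with logarithmic amortized recourse. Bhattacharya, Lattanzi and Parotsidis \cite{BLP22} obtained a constant ratio with logarithmic recourse when clients may also depart. Both algorithms use the fact that a new client can join any open facility near it. With capacities, all those facilities may be full, and the paper \cite{GKLX20} closes by asking about the capacitated problems.

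\vspace{2mm}
\emph{Can polylogarithmic recourse give a constant ratio under hard capacities? Can it give the offline ratio?}
\vspace{2mm}

We show that the answer to both questions is yes.

\begin{theorem}\label{thm:main}
Let $\calA$ be a $\rho$-approximation algorithm for capacitated facility location, or for universal facility location, and let $\epsilon\in(0,1/2]$. There is a randomized online algorithm for the same problem with the following properties.
\begin{itemize}
\item After every arrival, and for every outcome of the random choices, its solution is feasible and costs at most $(1+\epsilon)\rho$ times the current optimum.
\item Against an oblivious adversary, the expected number of reassignments during the first $n$ arrivals is $n\cdot O\big((\frac{\rho}{\epsilon}\log (2nm))^{21}\big)$.
\item It runs in expected polynomial time, counting each call to $\calA$ as one step.
\end{itemize}
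\end{theorem}

The recourse does not depend on the magnitudes of the distances or costs. We have not tried to optimize the exponent. Taking $\calA$ from \cite{BGG12,BGG18}, or taking exhaustive search, gives the following.

\begin{corollary}
For fixed $\epsilon>0$, capacitated and universal facility location have $(5+\epsilon)$-competitive polynomial-time algorithms with polylogarithmic expected amortized recourse. Without a bound on the running time, the ratio is $1+\epsilon$.
\end{corollary}

We know of no earlier work that attains a constant ratio with polylogarithmic recourse for this problem. Cygan, Czumaj, Mucha and Sankowski \cite{CCMS18} gave a polylogarithmic ratio for uniform costs and capacities, in a different model with deletions. Gupta, Kumar and Stein \cite{GKS14} maintain assignments and flows with small recourse, but exceed capacities by a constant factor. The special case with zero opening costs and unit capacities is online metric matching. There, Gupta, Krishnaswamy and Sandeep \cite{GKS20} gave a logarithmic ratio with logarithmic recourse in general metrics, and constant ratios have been obtained on the line \cite{GKS20,MN20,Har26}. Opening costs add a further difficulty: one new client can make it necessary to replace a facility that serves almost everyone.

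Next we consider \emph{capacitated $k$-median}, where opening costs are replaced by a bound $k$ on the number of open facilities. A \emph{$(\rho,\gamma)$-approximation} respects all capacities, opens at most $\gamma k$ facilities, and costs at most $\rho$ times the optimum with $k$ facilities. Let $D$ be the diameter of the metric, with all distances integral.

\begin{theorem}\label{thm:median}
Given a $(\rho,\gamma)$-approximation algorithm $\calA$ for capacitated $k$-median and $\epsilon\in(0,1/2]$, one can maintain a $((1+\epsilon)\rho,(1+\epsilon)\gamma)$-approximation under client arrivals. The other guarantees are as in Theorem~\ref{thm:main}, with the recourse multiplied by $O(\log(2+D))$.
\end{theorem}

Dai and Li \cite{DL26} give a polynomial-time $(O(\epsilon^{-5}),1+\epsilon)$-approximation for non-uniform hard capacities. So in polynomial time we maintain a constant approximation with $(1+\epsilon)k$ facilities. With unbounded computation, we maintain a $(1+\epsilon,1+\epsilon)$-approximation.

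Theorem~\ref{thm:main} does not extend to departures, even with unbounded computation.

\begin{obs}\label{obs:lb}
If clients may depart, maintaining a ratio below $8/5$ for capacitated facility location requires $\Omega(n)$ amortized recourse.
\end{obs}
\begin{proof}
Put everything at one point. One facility has cost $5$ and capacity $U$, and another has cost $8$ and capacity $U+1$. Insert $U$ clients, and then insert and delete one more client $U$ times. With $U$ clients only the first facility may be used. With $U+1$ clients only the second may be used, since $13/8>8/5$. So each of these $2U$ updates moves $U$ clients.
\end{proof}

\subsection{Our Techniques}

Suppose we have a budget $V$ for the cost and a bound $N$ on the number of clients. We can afford to recompute the whole solution a polylogarithmic number of times. Between recomputations we \emph{repair} the solution along a random hierarchical decomposition of the metric, by opening extra capacity and moving clients within clusters. Such a decomposition distorts distances by a logarithmic factor, but we only use it to route repairs, whose total cost we keep below $\epsilon V$. The main task is to choose solutions that stay cheap to repair for a long time. An optimal solution can fail at this in two ways.

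First, it may have no spare capacity. Suppose that one location offers facilities of capacities $U,U+1,U+2,\dots$ at slowly increasing costs. Then the optimum switches facilities at every arrival. We respond by adding artificial clients, called \emph{ghosts}, before calling $\calA$. Each cluster gets about as many ghosts as it recently received real clients, up to a cap. This guess is rarely too low, because recent demand cannot keep doubling. It is also rarely too high, because that would make the remaining demand of the cluster shrink geometrically. When it is not too high, the ghosts fit in the places that an optimal solution for the final instance gives to future clients.

Second, the solution may send clients into a cluster to use capacity that later arrivals will need. We show that, whatever solutions we choose, the arrivals displace the inflow of each cluster only a polylogarithmic number of times. However, successive solutions could place their inflow in ever new clusters. To prevent this we maintain a quota for each cluster. We call $\calA$ many times, on metrics in which clusters that have used up their quotas are expensive to enter. Either we obtain a list of good solutions whose average inflow nearly obeys the quotas, or we double some quotas. The algorithm follows a random member of the list.

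Several ingredients are adapted from earlier work. The decomposition is that of \cite{Bar96,FRT04}, and maintaining a matching on it by local exchanges is familiar from \cite{BBGN14,GKS20}. Knapsack-like subproblems for single clusters are standard in offline capacitated clustering \cite{CR05,DL26}. The doubling of quotas follows the pattern of online set cover \cite{AAABN09}, and building a distribution from calls to an approximation algorithm is in the spirit of \cite{CV02}. To remove the dependence on $D$ we use the stages and freezing of \cite{GKLX20}, adapted to capacities by an alternating path argument as in \cite{KP93}.

\section{Preliminaries}

\subsection{Specifying the Input and the Offline Algorithm}

The facilities, their distances and the functions $g_i:\Z_{\ge0}\to\Z_{\ge0}\cup\{\infty\}$ are known in advance. Each $g_i$ is nondecreasing with $g_i(0)=0$. For capacitated facility location, $g_i(x)=f_i$ when $1\le x\le U_i$, and $g_i(x)=\infty$ when $x>U_i$. A client reveals its distances when it arrives. Distances are integers, and distinct points may be at distance zero. Let $C_t$ be the first $t$ clients and $\opt_t$ their optimum cost, which we assume is finite. Note that $\opt_t$ is nondecreasing.

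For a vector $u$ and a set $A$ of coordinates, let $u(A)=\sum_{i\in A}u_i$, and let $|u|$ be the sum of all coordinates. For an assignment $\tau$ of clients to facilities, let $\load(\tau)\in\Z^F_{\ge0}$ be its vector of loads and let $\cc(\tau)=\sum_j d(j,\tau(j))$. With $g(u)=\sum_i g_i(u_i)$, we have $\cost(\tau)=\cc(\tau)+g(\load(\tau))$. Maxima of vectors are taken coordinatewise, so $g(\max\{u,u'\})\le g(u)+g(u')$.

On any instance with rational distances, $\calA$ returns a $\rho$-approximate assignment or correctly reports that none of finite cost exists. We prove the theorems with $1+O(\epsilon)$ in place of $1+\epsilon$; rescaling $\epsilon$ gives the stated versions.

\subsection{Hierarchical Decompositions}

Until Section~\ref{sec:main} we fix a budget $V>0$ and a bound $N\geq 1$ on the number of clients. Let
\[
L=\Big\lceil c_0\,\frac\rho\epsilon\,\log_2(2Nm)\Big\rceil ,
\]
where $c_0$ is a large absolute constant. The constants hidden in $O(\cdot)$ below do not depend on $c_0$, until we state the final recourse bound. Hence any quantity that is $O(V/L)$ is at most $\epsilon V/\rho$, and any quantity that is $O(\log(NmL))$ is at most $L$.

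Let $H=\lceil\log_2(NL^5)\rceil$ and $\ell_h=2^{h-H}V$. Then $H+1\le L$, $\ell_0\le V/(NL^5)$ and $\ell_H=V$. A \emph{hierarchy} is a sequence of partitions $P_0,\dots,P_H$ of $F$, each refining the next, in which the parts of $P_h$ have diameter at most $\ell_h$. The parts of $P_h$ are the \emph{nodes} of level $h$. They form a forest whose leaves have level $0$ and whose roots have level $H$. For a node $a$ of level $h$ we write $\ell_a=\ell_h$. Every node counts as its own ancestor. Let $M\le mL$ be the number of nodes.

Each point gets a node as its \emph{home}.
\begin{itemize}
\item The home of a facility is the leaf containing it.
\item Let $p(j)$ be a facility nearest to client $j$. The home of $j$ is the lowest node $a$ that contains $p(j)$ and has $\ell_a\ge d(j,p(j))$. If there is no such node, every assignment has connection cost more than $V$.
\item A \emph{ghost of $a$} is an artificial client located at a fixed facility of $a$. Its home is $a$.
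\end{itemize}
If at most $N$ clients have an assignment of connection cost at most $V$, then
\begin{equation}\label{eq:homes}
\sum_j\ell_{\home(j)}\le N\ell_0+2\sum_j d(j,p(j))\le 3V .
\end{equation}

A point is \emph{under} $a$ if $a$ is an ancestor of its home. Let $\chi_a(x,y)=\ell_a$ if exactly one of $x,y$ is under $a$, and $\chi_a(x,y)=0$ otherwise. Each $\chi_a$ satisfies the triangle inequality. A point under $a$ is within distance $\ell_a$ of a facility of $a$, and the lengths $\ell_h$ grow geometrically. Therefore
\begin{equation}\label{eq:close}
d(x,y)\le3\ell_a\quad\text{and}\quad \sum_v\chi_v(x,y)\le2\ell_a\qquad\text{whenever $x,y$ are under $a$.}
\end{equation}
The \emph{crossing vector} $w(\tau)$ of an assignment has coordinates $w_a(\tau)=\sum_j\chi_a(j,\tau(j))$. For a nonnegative vector $\lambda$ indexed by nodes, $d_\lambda=d+\sum_a\lambda_a\chi_a$ is a metric. In this metric $\tau$ has connection cost $\cc_\lambda(\tau)=\cc(\tau)+\lambda\cdot w(\tau)$ and total cost $\cost_\lambda(\tau)=\cost(\tau)+\lambda\cdot w(\tau)$.

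\subsection{Useful Lemmas}

The following four lemmas are proved in Appendix~\ref{app:useful}.

\begin{lemma}\label{lem:trees}
In expected polynomial time we can compute a multiset of hierarchies with the following property. For every set of at most $N$ clients and every assignment $\sigma$ of them with $\cc(\sigma)\le V$, at least two thirds of the hierarchies have $|w(\sigma)|\le LV$.
\end{lemma}

Let $B=\{2^sV/M: s=0,1,2,\dots\}$.

\begin{lemma}\label{lem:knapsack}
For a node $a$ and $b\in B$, we can compute in polynomial time a vector $r_a(b)\in\{0,\dots,N\}^F$ supported on $a$, with the following properties. It is nondecreasing in $b$, it has $g(r_a(b))\le4b$, and $|r_a(b)|\ge|u|$ for every $u\in\{0,\dots,N\}^F$ that is supported on $a$ and has $g(u)\le b$.
\end{lemma}

\begin{lemma}\label{lem:pool}
Consider a finite pool of items that die at times independent of the choices below. As long as at least half of the items are alive, we follow a living item. We pick it uniformly among the living items at the start, and again whenever the followed item dies. Then the expected number of picks is at most $2$.
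\end{lemma}

Let $\varphi$ be an assignment of finite cost for a set $C^\circ\subseteq C$, and let $u^\circ=\load(\varphi)$. The \emph{residual instance} has clients $C\setminus C^\circ$ and cost functions $x\mapsto g_i(u^\circ_i+x)-g_i(u^\circ_i)$. A residual instance of capacitated facility location is again an instance of that problem.

\begin{lemma}\label{lem:freeze}
The optimum of the residual instance is at most the optimum for $C$ plus $\cost(\varphi)$.
\end{lemma}

\paragraph{Organization} Section~\ref{sec:repair} describes how to repair an assignment. Section~\ref{sec:run}, the core of the paper, gives the algorithm for a fixed budget and a fixed hierarchy. Sections~\ref{sec:main} and~\ref{sec:median} prove Theorems~\ref{thm:main} and~\ref{thm:median}. Section~\ref{sec:open} lists open problems.

\section{Repairing an Assignment Along a Hierarchy}\label{sec:repair}

We use the following construction twice, once in the algorithm and once in its analysis. Let $\tau$ assign a set $X$ of \emph{residents} and a set $Y$ of \emph{placeholders}. Let $Z$ be a set of \emph{newcomers}, and let $r\in\Z_{\ge0}^F$. We want to assign $X\cup Z$, using the places held by $Y$ and the additional capacity $r$.

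Give facility $i$ exactly $\max\{\load(\tau)_i,r_i\}$ \emph{slots}, and let each member of $X\cup Y$ hold its own slot at its facility. Call the members of $X\cup Z$ \emph{demands}. Each demand and each slot has a point as its \emph{anchor}.
\begin{itemize}
\item A resident $j$ is anchored at $\tau(j)$, and a newcomer is anchored at itself.
\item A slot held by a placeholder is anchored at that placeholder. Every other slot is anchored at its facility.
\end{itemize}
Let $\Delta_a$ be the number of demands anchored under $a$ minus the number of slots anchored under $a$. The \emph{excess} of $a$ is $x_a=\max\{\Delta_a,0\}$. Let $\alpha_a$ and $\pi_a$ be the numbers of newcomers and of placeholders whose home is exactly $a$. For a set $S$ of points, let $S[a]$ be the number of its members under $a$.

\begin{lemma}\label{lem:excess}
For every node $a$:
\begin{enumerate}[label=(\roman*)]
\item $\Delta_a\le Z[a]-Y[a]$;
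\item $\Delta_a\le\alpha_a-\pi_a+\sum_{v\text{ child of }a}x_v$;
\item $\Delta_a\le X[a]+Z[a]+w_a(\tau)/\ell_a-r(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each resident holds a slot with the same anchor as its own, and the placeholders contribute $Y[a]$ further slots anchored under $a$. This gives (i). At a leaf, (ii) is the same as (i). At any other node, $\Delta_a=\alpha_a-\pi_a+\sum_v\Delta_v$, since facilities have their homes at leaves.

For (iii), let $X'$ and $Y'$ be the residents and placeholders that $\tau$ assigns to facilities of $a$. At least $r(a)-|Y'|+Y[a]$ slots are anchored under $a$. So $\Delta_a\le|X'|+|Y'|+Z[a]-Y[a]-r(a)$. Finally, $|X'|+|Y'|\le X[a]+Y[a]+w_a(\tau)/\ell_a$.
\end{proof}

We consider matchings of demands to slots in which partners are anchored under a common root. A pair is \emph{inside} $a$ if both of its anchors are under $a$. A matching is \emph{tight} if no node $a$ has both a demand and a slot that are anchored under $a$ and are not matched inside $a$. In a tight matching, exactly $x_a$ of the demands anchored under $a$ are not matched inside $a$.

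\begin{lemma}\label{lem:tight}
A tight matching exists. If demands and slots are added over time, one can be maintained in polynomial time with at most $2L$ changes of partner per demand, amortized.
\end{lemma}
\begin{proof}
Define the level of a demand as the level of the lowest node that its pair is inside, or $H+1$ if it is unmatched. Suppose that demand $j$ and slot $s$ violate tightness at $a$. Match $j$ to $s$. If both had partners, match those partners to each other. If only one had a partner, leave that partner unmatched.

If both had partners, the two old pairs had levels $h_1,h_2$ above that of $a$. The new pairs have levels at most that of $a$ and at most $\max\{h_1,h_2\}$, respectively. So the sum of the levels of all demands drops. It clearly drops in the other cases too. A new demand adds $H+1\le L$ to this sum, a new slot adds nothing, and each exchange affects at most two demands.
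\end{proof}

\begin{lemma}\label{lem:repair}
Suppose that $x_a=0$ for every root $a$. Then a tight matching gives an assignment $\tau'$ of $X\cup Z$ with $\load(\tau')\le\max\{\load(\tau),r\}$ such that, for every $\lambda\ge0$,
\[
\cc_\lambda(\tau')\le\cc_\lambda(\tau)+(3+2\|\lambda\|_\infty)\Big(\ell_0|X|+\sum_a\ell_a(\alpha_a+2x_a)\Big).
\]
\end{lemma}
\begin{proof}
All demands are matched, because the roots have no excess. Assign each demand to the facility of its slot. To bound the distance, travel from the demand to its anchor, then to the anchor of the slot, and then to the facility. The first and third legs are either trivial or edges of $\tau$, and no edge is used twice.

By \eqref{eq:close}, the middle leg has length at most $(3+2\|\lambda\|_\infty)\ell_a$, where $a$ is the lowest node that the pair is inside. If $a$ is a leaf, the demand is a resident or a newcomer with home $a$. Otherwise it is a newcomer with home $a$, or one of the $x_v$ demands left over from a child $v$ of $a$. In the last case $\ell_a=2\ell_v$. Summing over the pairs proves the bound.
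\end{proof}

\section{Online Algorithm for a Fixed Budget}\label{sec:run}

Fix a hierarchy. We describe a \emph{run}, which may start when some clients are already present. Until it \emph{fails}, a run offers assignments of cost at most $(1+3\epsilon)V$. We will show that it cannot fail while there is an assignment with cost at most $V/\rho$ and a small crossing vector.

\subsection{The Algorithm}

Let $G=L^3$, $Q=ML^5$ and $K=L^{18}$. A run has at most $K$ \emph{epochs}. Epoch $e$ starts at a time $t_e$, when the clients $C_{t_e}$ are present. It handles the arrivals $t_e+1,\dots,t_{e+1}$, of which there may be none.

\paragraph{Local budgets.} Let $n_a(t)=C_t[a]$. For $b\in B$, let
\[
\capa_a(b)=|r_a(b)|+\lfloor b/\ell_a\rfloor .
\]
This counts the clients that $a$ can handle by spending about $b$ on capacity and about $b$ on sending clients elsewhere. Let $b_a(t)$ be the least $b\in B$ with $n_a(t)\le\capa_a(b)$, and let
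\[
\room_a(t)=\capa_a(b_a(t))-n_a(t).
\]
The budget $b_a(t)$ is nondecreasing in $t$ and at most $2NV$, so it takes at most $L$ values. Also, $\room_a(t)$ is a nonnegative integer bounded by a polynomial in $N,m,L$.

\paragraph{Ghosts.} Let $\recent_a^e$ be the number of clients under $a$ that arrived during epochs $e-G,\dots,e-1$ of the run. Node $a$ is \emph{crowded} in epoch $e$ if $L\cdot\recent^e_a>\room_a(t_e)$. The number of ghosts of $a$ in epoch $e$ is
\begin{equation}\label{eq:ghosts}
s_a=\begin{cases}0&\text{if $a$ has a crowded ancestor,}\\[2pt]
\min\big\{\recent_a^e,\ \lfloor b_a(t_e)/(L^2\ell_a)\rfloor\big\}&\text{otherwise.}\end{cases}
\end{equation}
Let $\Gamma_e$ be the set of these ghosts. A client is under at most $L$ nodes, and there are no ghosts under a crowded node. Hence
\begin{equation}\label{eq:ghostcount}
\Gamma_e[a]\le\min\{L\cdot\recent_a^e,\ \room_a(t_e)\}\qquad\text{for every node }a.
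\end{equation}

\paragraph{Candidates.} At the start of an epoch, Algorithm~\ref{alg:run} tries to compute $Q$ assignments of $C_{t_e}\cup\Gamma_e$, called \emph{candidates}. It keeps a quota $z_a$ for each node, and makes a node expensive to cross once the earlier candidates have used up its quota. If $\calA$ returns an answer that is too expensive, the epoch is \emph{void} and ends at once.

\begin{algorithm}[t]
\caption{One Run (it also fails as soon as some client has no home)}\label{alg:run}
\begin{algorithmic}[1]
\State $z_a\gets V/M$ for every node $a$
\For{$e\gets1$ to $K$}
 \State let $t_e$ be the current time, and create the ghosts $\Gamma_e$ by \eqref{eq:ghosts}
 \For{$q\gets1$ to $Q$}
  \State $A\gets\{a:\sum_{q'<q}w_a(\tau_{q'})>Qz_a\}$
  \State $\lambda_a\gets L^3$ for $a\in A$, and $\lambda_a\gets L^{-2}$ for $a\notin A$
  \State $\tau_q\gets$ the output of $\calA$ on the clients $C_{t_e}\cup\Gamma_e$ with the metric $d_\lambda$\label{step:call}
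  \If{there is no output, or $\cost_\lambda(\tau_q)>(1+\epsilon)V$}\label{step:test}
   \State double $z_a$ for all $a\in A$; the epoch is void; go to the next $e$
  \EndIf
 \EndFor
 \While{at least half of $\tau_1,\dots,\tau_Q$ are alive}
  \State wait for the next client
 \EndWhile
\EndFor
\State \textbf{fail}
\end{algorithmic}
\end{algorithm}

\paragraph{Repairs.} Fix a candidate $\tau$ and a time $t$ in epoch $e$. We apply Section~\ref{sec:repair} with residents $C_{t_e}$, placeholders $\Gamma_e$ and newcomers $C_t\setminus C_{t_e}$. It remains to choose $r$. Let $\beta_a=n_a(t)-n_a(t_e)$, and define
\[
\kappa_a=\min\Big\{1,\frac{\beta_a}{\room_a(t_e)}\Big\},\qquad
\xi_a=\kappa_a\cdot\frac{w_a(\tau)+b_a(t)}{\ell_a},\qquad
I_a=\alpha_a+\sum_{v\text{ child of }a}\xi_v .
\]
Here $0/0=0$, and $\beta/0=\infty$ for $\beta>0$. We will see that $\xi_a$ bounds the excess of $a$, so $I_a$ bounds the number of demands that reach $a$. Node $a$ is \emph{triggered} if
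\[
\min\{\beta_a,I_a\}\ge s_a+1 .
\]
Let $r$ be the maximum of the vectors $r_a(b_a(t))$ over the triggered nodes, or $0$ if there are none. Finally, let
\[
\Phi=\sum_a\ell_a(\alpha_a+2\xi_a),\qquad \Psi=4\sum_{a\text{ triggered}}b_a(t)+3\Phi .
\]
The candidate is \emph{alive} as long as $\Psi\le\epsilon V$. At the start of the epoch $\Psi=0$. During the epoch, the set of triggered nodes, the vector $r$ and the value $\Psi$ can only grow.

\subsection{Bounding the Cost of a Living Candidate}

\begin{lemma}\label{lem:alive}
A living candidate yields an assignment of the current clients of cost at most $(1+3\epsilon)V$. Switching to this assignment, and maintaining it until the candidate dies or the epoch ends, takes at most $3LN$ reassignments.
\end{lemma}
\begin{proof}
We show $x_a\le\xi_a$ by induction from the leaves. If $a$ is not triggered, parts (i) and (ii) of Lemma~\ref{lem:excess} give $\Delta_a\le\min\{\beta_a,I_a\}-s_a<1$. Since $\Delta_a$ is an integer, $x_a=0$.

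Now let $a$ be triggered, and put $y=(w_a(\tau)+b_a(t))/\ell_a$. Parts (i) and (iii) give
\[
\Delta_a\le\beta_a\qquad\text{and}\qquad\Delta_a\le y-\room_a(t).
\]
If $\beta_a\ge\room_a(t_e)$, then $\kappa_a=1$ and $\Delta_a\le y=\xi_a$. Otherwise the budget of $a$ has not changed in this epoch, so $\room_a(t)=\room_a(t_e)-\beta_a$. Combining the two bounds with weights $1-\kappa_a$ and $\kappa_a$ gives
\[
\Delta_a\le\kappa_ay-\kappa_a\room_a(t_e)+\beta_a=\kappa_ay=\xi_a .
\]

For a root $a$ we have $6V\xi_a\le\Psi\le\epsilon V$, so $x_a=0$. Apply Lemma~\ref{lem:repair} with $\lambda=0$. The resulting assignment costs at most
\[
\cost(\tau)+g(r)+3N\ell_0+3\Phi\le\cost(\tau)+\Psi+3N\ell_0\le(1+3\epsilon)V .
\]
The switch takes at most $N$ reassignments. After it, demands and slots are only added, so Lemma~\ref{lem:tight} bounds the remaining reassignments by $2LN$.
\end{proof}

\subsection{Bounding the Number of Epochs}

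The rest of this section proves the key lemma.

\begin{lemma}\label{lem:key}
If a run fails at time $T$, then $C_T$ has no assignment $\sigma^*$ with $\cost(\sigma^*)\le V/\rho$ and $|w(\sigma^*)|\le LV$.
\end{lemma}

Suppose that such a $\sigma^*$ exists. Then every client has a home, so the run failed by completing $K$ epochs, and $T=t_{K+1}$. Write $\bar b_a=b_a(T)$. Write $\beta_a^e$ and $\kappa^e_a$ for the values at the end of epoch $e$; they do not depend on the candidate, and they are $0$ in a void epoch.

We first bound the local budgets. Let $u$ be the restriction of $\load(\sigma^*)$ to the facilities of $a$. Then $n_a(T)\le|u|+w_a(\sigma^*)/\ell_a$, and the last term is an integer. By Lemma~\ref{lem:knapsack}, every $b\in B$ with $b\ge\max\{g(u),w_a(\sigma^*)\}$ has $n_a(T)\le\capa_a(b)$. Thus $\bar b_a\le V/M+2g(u)+2w_a(\sigma^*)$. Each facility lies in at most $L$ nodes, so
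\begin{equation}\label{eq:budgets}
|\bar b|\le V+2LV+2LV\le5LV .
\end{equation}

Let $\fut^e_a=n_a(T)-n_a(t_e)$. Call $a$ \emph{short} in epoch $e$ if $\fut_a^e<2L^2\cdot\recent_a^e$. The next lemma shows that recent demand is rarely a bad guide to future demand.

\begin{lemma}\label{lem:rare}
For every node $a$:
\begin{enumerate}[label=(\alph*)]
\item $\sum_e\kappa_a^e\le L^2$;
\item $a$ is crowded in at most $2L^6$ epochs;
\item $a$ is short in at most $3L^6$ epochs;
\item $\beta_a^e>\recent_a^e$ in at most $L^{16}$ epochs.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the following fact. Suppose that an integer counter starts at $y\geq 1$ and is repeatedly decreased, staying nonnegative. Then the sum of the decrements, each divided by the value before it, is at most $1+\frac12+\dots+\frac1y\le1+\ln y$.

(a) Consider the consecutive epochs that start with a given value of $b_a$. In all but the last of them, $\room_a$ decreases by exactly $\beta_a^e$. So these epochs contribute $O(\log(NmL))\le L$ to the sum. There are at most $L$ values of $b_a$.

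(b) Let $a$ be crowded in epoch $e$, and consider the preceding $G$ epochs. If $b_a$ changed in one of them, then $\kappa_a=1$ in that epoch. Otherwise each of them started with room at most $\room_a(t_e)+\recent_a^e<(L+1)\recent_a^e$. In both cases their values of $\kappa_a$ sum to at least $1/(2L)$. Each epoch lies in at most $G$ such windows. By (a), there are at most $2L\cdot G\cdot L^2$ crowded epochs.

(c) The same argument applies to the ratios $\beta^e_a/\fut_a^e$, which sum to at most $L$. Over the $G$ epochs preceding a short one, they sum to at least $1/(2L^2+1)\ge1/(3L^2)$. So there are at most $3L^2\cdot G\cdot L$ short epochs.

(d) Consider the epochs with this property among any $G$ consecutive ones. In each of them, $\beta_a$ exceeds the sum of its values in the earlier ones. So there are at most $1+\log_2N\le L$ of them. The run splits into $K/G=L^{15}$ such groups.
\end{proof}

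Next we show that, in most epochs, the instance with ghosts has a good solution. It is essential that the crossing vectors of these solutions are controlled by one vector that does not depend on the epoch.

\begin{lemma}\label{lem:compare}
There is a vector $w^*\ge0$ with $|w^*|\le2LV$ such that the following holds in all but at most $21L^{11}$ epochs. Every instance given to $\calA$ in Step~\ref{step:call} has a solution $\tau'$ with
\[
\cost_\lambda(\tau')\le V/\rho+L^3w^*(A)+O(V/L).
\]
\end{lemma}
\begin{proof}
For each node $a$, list the clients of $C_T$ under $a$ from the latest to the earliest. Cut the list into consecutive blocks of $L$ clients, discarding an incomplete last block. Each client lies in at most $L$ blocks. By Hall's theorem, all blocks of all nodes have distinct representatives. Let $j(a,c)$ represent the $c$-th block of $a$, and let $\gamma_a$ be a ghost of $a$. Define
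\[
w^*_v=w_v(\sigma^*)+\sum_a\ \sum_{c\le\bar b_a/(L^2\ell_a)}\chi_v(\gamma_a,j(a,c)),
\]
where $c$ ranges over blocks that exist. By \eqref{eq:close} and \eqref{eq:budgets}, $|w^*|\le LV+2|\bar b|/L^2\le2LV$.

Let $E_e$ be the sum of $w^*_a+\bar b_a$ over the nodes that are short in epoch $e$. By Lemma~\ref{lem:rare}(c), $\sum_eE_e\le3L^6\cdot7LV$. So all but at most $21L^{11}$ epochs have $E_e\le V/L^4$. Fix such an epoch.

\emph{Ghosts of nodes that are not short.} If $a$ is not short, its first $2L\cdot\recent^e_a$ blocks exist and consist of clients that arrive after $t_e$. Start from $\sigma^*$. For each such $a$ and each $c\le s_a$, remove $j(a,c)$ and give its place to the $c$-th ghost of $a$. Call the result $\tau$. It has the same loads as $\sigma^*$. By the triangle inequality, \eqref{eq:close} and \eqref{eq:ghosts},
\[
w(\tau)\le w^*\qquad\text{and}\qquad\cc(\tau)\le\cc(\sigma^*)+3\sum_a\ell_as_a\le\cc(\sigma^*)+15V/L .
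\]

\emph{Ghosts of short nodes.} We insert these by the construction of Section~\ref{sec:repair}. The residents $X$ are $C_{t_e}$ and the ghosts already placed. The placeholders $Y$ are the clients of $C_T\setminus C_{t_e}$ that were not removed. The newcomers $Z$ are the ghosts of short nodes. Let $r$ be the maximum of $r_a(b_a(t_e))$ over the short nodes, so that $g(r)\le4E_e$.

If $a$ is not short, then $Y$ contains $j(a,c)$ for $s_a<c\le2L\cdot\recent_a^e$. So $Y[a]\ge L\cdot\recent_a^e\ge Z[a]$ by \eqref{eq:ghostcount}, and Lemma~\ref{lem:excess}(i) gives $x_a=0$. Also $\alpha_a=0$.

If $a$ is short, then \eqref{eq:ghostcount} gives $X[a]+Z[a]\le n_a(t_e)+\room_a(t_e)=\capa_a(b_a(t_e))$. So Lemma~\ref{lem:excess}(iii) gives $\ell_ax_a\le w^*_a+\bar b_a$. Also $\ell_a\alpha_a=\ell_as_a\le\bar b_a$.

It follows that $\sum_a\ell_a(\alpha_a+2x_a)\le3E_e$. The roots have no excess, because $\ell_H=V>E_e$. Since $|X|\le2LN$, Lemma~\ref{lem:repair} gives an assignment $\tau'$ of $C_{t_e}\cup\Gamma_e$ with
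\begin{align*}
\cc_\lambda(\tau')&\le\cc(\sigma^*)+15V/L+\lambda\cdot w^*+5L^3(2LN\ell_0+3E_e)\\
&\le\cc(\sigma^*)+L^3w^*(A)+O(V/L).
\end{align*}
Its facility cost is at most $g(\load(\sigma^*))+g(r)$, and $g(r)\le4V/L^4$.
\end{proof}

Let $z$ now denote the final vector of quotas. For an epoch $e$ that is not void, let $\bar w^e$ be the average crossing vector of its candidates.

\begin{lemma}\label{lem:quota}
At most $23L^{11}$ epochs are void, and $|z|=O(L^{13})V$. Every epoch that is not void satisfies $\sum_a\max\{\bar w^e_a-z_a,0\}\le4V/L^3$.
\end{lemma}
\begin{proof}
An assignment $\tau_q$ that passes the test in Step~\ref{step:test} has $\lambda\cdot w(\tau_q)\le2V$. Therefore
\begin{equation}\label{eq:accepted}
|w(\tau_q)|\le2L^2V\qquad\text{and}\qquad\sum_{a\in A}w_a(\tau_q)\le2V/L^3 .
\end{equation}
By the first bound and the definition of $A$, the quotas in $A$ always sum to at most $2L^2V$. So a void epoch adds at most $2L^2V$ to the sum of the quotas. For the same reason, each quota is doubled at most $O(\log(L^2M))\le L$ times.

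Consider a void epoch to which Lemma~\ref{lem:compare} applies, and the set $A$ whose quotas it doubles. If $w^*(A)\le V/L^4$, then $\calA$ would have returned a solution of cost at most $V+\rho\cdot O(V/L)\le(1+\epsilon)V$. So $w^*(A)>V/L^4$. The values $w^*(A)$ of all void epochs sum to at most $L|w^*|\le2L^2V$. Hence there are at most $2L^6$ such epochs, and at most $21L^{11}+2L^6\le23L^{11}$ void epochs in all. The bound on $|z|$ follows.

Now consider an epoch that is not void. For a node $a$, the sum $\sum_qw_a(\tau_q)$ exceeds $Qz_a$ by at most two contributions. One is the single term that first takes the sum past the quota. The other consists of the terms for which $a\in A$. By \eqref{eq:accepted}, these total at most $M\cdot2L^2V+Q\cdot2V/L^3$ over all nodes. Dividing by $Q=ML^5$ proves the last claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
For an epoch that is not void, let $\bar\Phi^e$ and $\bar\Psi^e$ be the averages of $\Phi$ and $\Psi$ over its candidates at its end. All sums over $e$ below are over these epochs. When such an epoch ends, more than half of its candidates are dead, so $\bar\Psi^e>\epsilon V/2$. By Lemma~\ref{lem:quota} and the choice of $L$,
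\begin{equation}\label{eq:lower}
\sum_e\bar\Psi^e\ge(L^{18}-23L^{11})\frac{\epsilon V}{2}\ge\frac{c_0}{4}L^{17}V .
\end{equation}

We now bound the same sum from above. Each client is a newcomer in at most one epoch. By \eqref{eq:homes}, \eqref{eq:budgets}, Lemma~\ref{lem:rare}(a) and Lemma~\ref{lem:quota},
\begin{align*}
\sum_e\bar\Phi^e&\le3V+2\sum_e\sum_a\kappa_a^e\,(\bar w_a^e+\bar b_a)\\
&\le3V+2L^2(|z|+|\bar b|)+8KV/L^3=O(L^{15})V .
\end{align*}

Call node $a$ \emph{exceptional} in epoch $e$ if it has a crowded ancestor, or $\beta_a^e>\recent_a^e$, or $b_a$ changes during the epoch. By Lemma~\ref{lem:rare}, each node is exceptional in at most $2L^7+L^{16}+L\le2L^{16}$ epochs.

Suppose that, at the end of epoch $e$, node $a$ is triggered for some candidate but is not exceptional. Then $s_a<\beta_a^e\le\recent_a^e$, so \eqref{eq:ghosts} gives $s_a=\lfloor b_a/(L^2\ell_a)\rfloor$. Since $I_a\ge s_a+1$, we get $b_a\le L^2\ell_aI_a$. Moreover $\sum_a\ell_aI_a\le\Phi$. So every candidate satisfies
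\[
\Psi\le4\sum_{a\text{ exceptional}}\bar b_a+(4L^2+3)\Phi .
\]
Averaging over the candidates and summing over the epochs gives
\[
\sum_e\bar\Psi^e\le8L^{16}|\bar b|+O(L^{17})V=O(L^{17})V .
\]
This contradicts \eqref{eq:lower} when $c_0$ is large enough.
\end{proof}

\section{$(1+\epsilon)\rho$-Competitive Online Algorithm with Recourse}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. We first combine the runs for different hierarchies. We then remove the assumption that $V$ and $N$ are known.

\subsection{One Phase}

A \emph{phase} with parameters $V$ and $N$ computes the hierarchies of Lemma~\ref{lem:trees} and simulates one run for each. A run is alive until it fails. The phase fails when fewer than half of its runs are alive. Until then, we follow a living run by the rule of Lemma~\ref{lem:pool}. In each epoch of that run, we follow a living candidate by the same rule. Only the repaired assignment of this candidate is actually used.

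\begin{lemma}\label{lem:phase}
Until it fails, a phase maintains an assignment of cost at most $(1+3\epsilon)V$. If it fails at time $T$, then $V<\rho\cdot\opt_T$. Against an oblivious adversary, it makes $O(L^{19}N)$ reassignments in expectation.
\end{lemma}
\begin{proof}
The first claim is Lemma~\ref{lem:alive}. For the second, suppose that $\rho\cdot\opt_T\le V$, and let $\sigma^*$ be optimal for $C_T$. At least two thirds of the hierarchies have $|w(\sigma^*)|\le LV$. Restricting $\sigma^*$ to an earlier client set increases neither its cost nor its crossing vector. So by Lemma~\ref{lem:key}, none of the corresponding runs has failed by time $T$, and neither has the phase.

The simulated runs do not depend on which runs and candidates we follow. Against an oblivious adversary, neither does the input, so Lemma~\ref{lem:pool} applies. We follow at most two runs in expectation. Each has at most $K$ epochs, and in each epoch we follow at most two candidates in expectation. Each candidate causes at most $3LN$ reassignments.
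\end{proof}

\subsection{Searching for the Budget}\label{sec:search}

Given an initial budget $V_0$, we run phases one after another. We keep $N$ equal to the least power of two that is at least the number of clients, and start a new phase when $N$ changes. When a phase fails, we multiply $V$ by $1+\epsilon$ and start a new phase immediately. By Lemma~\ref{lem:phase}, at every time $t$ the cost is at most
\begin{equation}\label{eq:search}
(1+3\epsilon)\cdot\max\{V_0,\ (1+\epsilon)\rho\cdot\opt_t\}.
\end{equation}
Suppose that the instance has $n'$ clients in the end, and that at most $J$ phases can fail. The phases that do not fail have distinct values of $N$, which sum to at most $4n'$. So the expected recourse is
\begin{equation}\label{eq:recourse}
O\big((J+1)L^{19}n'\big),
\end{equation}
where from now on $L$ is evaluated at $N=2n$.

\subsection{Stages and Freezing}

Let $W_t$ be the largest cost of the solutions that $\calA$ returns on $C_1,\dots,C_t$. It is a nondecreasing integer with $\opt_t\le W_t\le\rho\cdot\opt_t$. Let $R=2\rho^2/\epsilon$, so $R\ge4\rho$. Time $t$, and the client arriving at that time, belong to \emph{stage} $0$ if $W_t=0$, and to stage $p\ge1$ if $R^{p-1}\le W_t<R^p$.

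Once stage $p$ is over, we define an assignment $\varphi_p$ of the clients of stages $0,\dots,p$. It extends $\varphi_{p-1}$ by the output of $\calA$ on the residual instance formed by the clients of stage $p$. Here $\varphi_{-1}$ and $\varphi_{-2}$ are empty. We have $\cost(\varphi_0)=0$. By Lemma~\ref{lem:freeze} and induction,
\[
\cost(\varphi_p)\le\cost(\varphi_{p-1})+\rho\big(R^p+\cost(\varphi_{p-1})\big)\le4\rho^2R^{p-1}+\rho R^p\le2\rho R^p .
\]

During stage $p$, the clients of stages up to $p-2$ are \emph{frozen} and assigned by $\varphi_{p-2}$. We handle the clients of stages $p-1$ and $p$ by applying Section~\ref{sec:search} to the residual instance. We use $V_0=R^{p-1}$ if $p\ge1$, and $V_0=1/4$ if $p=0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In stage $0$ no phase fails. The cost is an integer below $1$, so it is $0$. At a time $t$ in stage $p\ge1$, the frozen assignment costs at most
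\[
2\rho R^{p-2}\le2\rho W_t/R\le\epsilon\cdot\opt_t .
\]
By Lemma~\ref{lem:freeze}, the residual optimum is at most $(1+\epsilon)\opt_t$. Also $V_0\le W_t\le\rho\cdot\opt_t$. By \eqref{eq:search}, the total cost is at most
\[
\epsilon\cdot\opt_t+(1+3\epsilon)(1+\epsilon)^2\rho\cdot\opt_t=(1+O(\epsilon))\rho\cdot\opt_t .
\]
This bound does not depend on the random choices. The cost is finite, so all capacities are respected.

In stage $p\geq 1$ the residual optimum stays below $(1+\epsilon)R^p$. So at most $J=O(\epsilon^{-1}\log(\rho R))=O(L^2)$ phases fail. Each client takes part in at most two stages, and is reassigned at most once more when it is frozen. By \eqref{eq:recourse}, the expected total recourse is $O(L^{21}n)$.

Finally, there are polynomially many phases, runs, epochs and candidates. Each is processed in expected polynomial time, apart from the calls to $\calA$.
\end{proof}

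\section{Online Algorithm for Capacitated $k$-Median}\label{sec:median}

We now prove Theorem~\ref{thm:median}. In a phase with budget $V$, define artificial facility costs by $g_i(x)=V/k$ for $1\le x\le U_i$, and $g_i(x)=\infty$ for $x>U_i$. A vector $r$ of finite cost then respects the capacities and uses exactly $g(r)k/V$ facilities. We make two changes to Algorithm~\ref{alg:run}. Step~\ref{step:call} calls $\calA$ with the bound $k'=\lfloor(1+\epsilon)k\rfloor$. Step~\ref{step:test} tests $\cc_\lambda(\tau_q)$ in place of $\cost_\lambda(\tau_q)$.

A living candidate has $g(r)\le\Psi\le\epsilon V$. So its repaired assignment respects the capacities and uses at most $\gamma k'+\epsilon k\le(1+2\epsilon)\gamma k$ facilities. The proof of Lemma~\ref{lem:alive} bounds its connection cost by $(1+3\epsilon)V$.

Lemma~\ref{lem:key} holds for feasible assignments $\sigma^*$ that use at most $k$ facilities and have $\cc(\sigma^*)\le V/\rho$. To see this, we check each place where costs enter its proof.
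\begin{itemize}
\item Inequality \eqref{eq:homes} needs only $\cc(\sigma^*)\le V$. Inequality \eqref{eq:budgets} needs only $g(\load(\sigma^*))\le V$, which holds by the choice of $g$.
\item The proof of Lemma~\ref{lem:compare} gives $\cc_\lambda(\tau')\le V/\rho+L^3w^*(A)+O(V/L)$. It also gives $g(r)\le4V/L^4\le\epsilon V$. So $\tau'$ uses at most $k'$ facilities, and is feasible for the instance given to $\calA$.
\item Inequalities \eqref{eq:accepted} follow from the modified test.
\end{itemize}
Lemma~\ref{lem:trees} involves only connection costs. Hence Lemma~\ref{lem:phase} holds with the $k$-median optimum.

We apply Section~\ref{sec:search} with $V_0=1/4$, without stages or freezing. While the optimum is $0$, our cost is an integer below $1$. Afterwards \eqref{eq:search} gives ratio $(1+O(\epsilon))\rho$. The optimum is at most $nD$, so $J=O(\epsilon^{-1}\log(2+\rho nD))$. Now \eqref{eq:recourse} gives the recourse bound, which completes the proof of Theorem~\ref{thm:median}.

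\paragraph{Remark} Suppose that $\gamma=1$, and take $\epsilon<1/k$ in the theorem. Then at most $k$ facilities are ever open. So no constraint needs to be violated if we accept recourse that is polynomial in $k$.

\section{Open Problems and Discussions}\label{sec:open}

Our recourse bound is a large power of the logarithm, and the true dependence is unknown. The bound also assumes an oblivious adversary, because we follow a random candidate. Is there a deterministic algorithm with the guarantees of Theorem~\ref{thm:main}? For capacitated $k$-median, we do not know whether polylogarithmic recourse is possible with exactly $k$ facilities when $k$ is large. Finally, Observation~\ref{obs:lb} excludes only small ratios under departures. It would be interesting to determine the best ratio in that model, with and without a small violation of the capacities.

\appendix
\section{Proofs of Useful Lemmas}\label{app:useful}

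\begin{proof}[Proof of Lemma~\ref{lem:trees}]
For a hierarchy and $i,i'\in F$, let $\delta(i,i')$ be the sum of $\ell_h$ over the levels $h$ at which $P_h$ separates $i$ from $i'$. We use the theorem of Fakcharoenphol, Rao and Talwar \cite{FRT04} in the following form. One can sample a hierarchy in polynomial time so that the expectation of $\delta(i,i')$ is at most $c\log_2(2m)\,d(i,i')$ for all $i,i'$, where $c$ is an absolute constant. It is obtained by taking $H+1$ consecutive levels of their decomposition, after scaling the metric.

We have $0\le\delta\le2V$. Draw $O(N^2\log(2m))$ independent hierarchies. By Hoeffding's inequality and a union bound, with probability at least $1/2$ the average of $\delta(i,i')$ is at most $c\log_2(2m)\,d(i,i')+V/N$ for every pair. We check this condition and repeat until it holds.

Now let $\cc(\sigma)\le V$. For each client $j$, the triangle inequality and \eqref{eq:close} give
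\[
\sum_a\chi_a(j,\sigma(j))\le2\ell_{\home(j)}+2\delta(p(j),\sigma(j)).
\]
Also $d(p(j),\sigma(j))\le2d(j,\sigma(j))$. Together with \eqref{eq:homes}, this shows that the average of $|w(\sigma)|$ over the hierarchies is $O(V\log(2m))\le LV/3$. Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:knapsack}]
Round each finite value $g_i(x)$, for $x\le N$, down to a multiple of $b/m$. By dynamic programming, find a vector $u'\in\{0,\dots,N\}^F$ supported on $a$ that maximizes $|u'|$ subject to having rounded cost at most $b$. Then $g(u')\le2b$, and $|u'|\ge|u|$ for every $u$ as in the statement. Let $r_a(b)=u'$ for the smallest $b\in B$, and $r_a(b)=\max\{u',r_a(b/2)\}$ otherwise. By induction, $g(r_a(b))\le2b+2b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pool}]
Consider the items that are alive at the last time at which the pool is in use. They form at least half of the pool, and they are available at every pick. So each pick is the last one with conditional probability at least $1/2$.
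\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:freeze}]
Let $\sigma$ be optimal for $C$. Number the places at each facility $1,2,\dots$. View $\varphi$ and $\sigma$ as matchings of clients to places, each using an initial segment of the places at every facility.

For $j\in C\setminus C^\circ$, follow the alternating path that starts with the $\sigma$-edge of $j$. These paths are disjoint, and each ends at a place that is used by $\sigma$ but not by $\varphi$. Assign $j$ to the end of its path. By the triangle inequality, the total connection cost is at most $\cc(\sigma)+\cc(\varphi)$. Together with $\varphi$, the load of facility $i$ is at most $\max\{u^\circ_i,\load(\sigma)_i\}$. So its residual cost is at most $g_i(\load(\sigma)_i)$.
\end{proof}

\end{document}
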